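\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}

\declaretheorem[numberwithin=subsection]{theorem}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=remark]{remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
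\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\Ch}{\mathsf{X}^*}
\newcommand{\git}{/\!/}
\newcommand{\sm}{\mathrm{sm}}

\title{A Torelli theorem for higher-rank Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a curve of genus at least two with an involution is determined
by its moduli space of anti-invariant $\SL_r$-bundles, for any $r\geq 3$. In
contrast with the classical Prym variety, no condition is needed on the
ramification or on the quotient curve. We also prove a Torelli theorem for all
non-split quasi-split simple simply connected groups, including the
trialitarian ones. The cover is read off from a stratum of abelian bundles,
which is recognized by the local topology of the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Torelli problem for coverings of curves. We
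show that a double cover, which cannot in general be recovered from its Prym
variety, can always be recovered from the non-abelian version of that variety.

Torelli's theorem says that a curve is determined by its polarized Jacobian.
Since Mumford's work \cite{mumford}, the same question has been studied for the
Prym variety of a double cover $X\to Y$, and there the answer is more delicate.
For \'etale covers with $g_Y\geq 7$, Friedman and Smith \cite{FS} and Kanev
\cite{kanev} proved that the Prym map is generically injective. Donagi's
tetragonal construction \cite{donagi} shows that it is never injective, and
Izadi and Lange \cite{IL} found counterexamples of arbitrarily high Clifford
index. For ramified covers, Naranjo and Ortega \cite{NO} proved injectivity when
there are at least six branch points, and exhibited fibers of positive dimension
when there are two or four.

In another direction, the Jacobian can be replaced by a moduli space of bundles
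of higher rank. Torelli theorems for these spaces go back to Mumford and Newstead
\cite{MN}, Tyurin \cite{tyurin}, and Narasimhan and Ramanan \cite{NR}. Kouvidakis
and Pantev \cite{KP} treated arbitrary rank and degree, and Biswas and Hoffmann
\cite{BH} arbitrary non-abelian reductive groups in genus at least three; see
Fringuelli \cite{fringuelli} for genus two. There are also versions for moduli
stacks \cite{ABGM}, recently extended to stacky curves by Ghosh, Gong and
Lieblich \cite{GGL}. In all these works the structure group is split.

The two directions meet in the moduli spaces of torsors under non-split group
schemes, studied by Pappas and Rapoport \cite{PR} and Heinloth \cite{heinloth}.
The basic example is the special unitary group of a double cover with involution
$\sigma$. Its torsors are the \emph{anti-invariant} bundles on $X$, which satisfy
$\sigma^*E\cong E^\vee$, the equation that defines the Prym variety in rank one.
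Their moduli spaces, also called \emph{higher-rank Prym varieties}, were
constructed by Zelaci (see \cite{zelaci}), and their theta functions have been
related to those of the classical Prym variety in \cite{zelaci,BBMP}. The Torelli
problem asks whether such a moduli space determines the cover. The results quoted
above do not apply to it, and we solve it here for every double cover with
$g_X\geq2$.

From Biswas and Hoffmann \cite{BH} we take the idea of recognizing reducible
bundles by the topology of the singularities they produce, and of obtaining a
polarization from the canonical class. They use the local fundamental group of
the smooth locus to find the strictly semistable bundles. We use two invariants
of degree two instead. The local second homotopy group singles out the bundles
that reduce to a maximal torus. The local second cohomology forms a local system
along this stratum, and its monodromy is a reflection group. The covering which
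trivializes the local system is an open subset of a product of Jacobians, and the
reflections recover the factors together with the involution or the norm map.
This works in low genus too, where the reflections may fix divisors. Related
uses of local invariants of quotients appear in the work of Kuttler and
Reichstein on Luna strata \cite{KR}, and second homotopy groups of the good loci
of character varieties were computed in \cite{FLR}.

\subsection{Statement of the main results}

All curves are smooth, connected and projective over $\CC$. Let $\sigma$ be a
non-trivial involution of a curve $X$. We write $N_r(X,\sigma)$ for the moduli
space of semistable bundles $E$ of rank $r$ on $X$, equipped with an isomorphism
$b:\sigma^*E\to E^\vee$ such that $\sigma^*b={}^tb$, and with a trivialization of
$\det E$ compatible with $b$.

\begin{restatable*}{theorem}{mainA}\label{thmA}
Let $X$ and $X'$ be curves of genus at least two with non-trivial involutions
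$\sigma$ and $\sigma'$, and let $r,r'\geq3$. If the varieties $N_r(X,\sigma)$ and
$N_{r'}(X',\sigma')$ are isomorphic, then $r=r'$ and there is an isomorphism
$f:X\to X'$ with $f\sigma=\sigma'f$.
\end{restatable*}

The involutions may have any number of fixed points, and the quotient curves may
be rational or elliptic. Neither numerical hypothesis can be weakened (Remark
\ref{sharp}).

Next, let $G$ be a simple simply connected group, $\Gamma$ a non-trivial group of
diagram automorphisms of $G$, and $X\to Y$ a possibly ramified Galois cover with
group $\Gamma$. These define a quasi-split group scheme on $Y$, and we write
$N_G(X/Y)$ for its moduli space of semistable torsors.

\begin{restatable*}{theorem}{mainB}\label{thmB}
Assume that $g_Y,g_{Y'}\geq1$ and $g_X,g_{X'}\geq3$. If the varieties $N_G(X/Y)$
and $N_{G'}(X'/Y')$ are isomorphic, then $G\cong G'$ and the covers $X\to Y$ and
$X'\to Y'$ are isomorphic.
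\end{restatable*}

Much of the argument is local. The completed local ring of $N_r(X,\sigma)$ at the
trivial bundle depends only on $r$ and on the genera of $X$ and $X/\sigma$, but
the local ring itself retains more.

\begin{restatable*}{corollary}{mainC}\label{corC}
Let $X,X'$ have genus at least two, let $r,r'\geq 3$, and assume that
$Y=X/\sigma$ is not rational. If the local rings of $N_r(X,\sigma)$ and
$N_{r'}(X',\sigma')$ at the trivial bundles are isomorphic over $\CC$, then
$r=r'$, and $(J(X),\sigma)\cong(J(X'),\sigma')$ as unpolarized abelian varieties
with involution. If $X\to Y$ is a very general \'etale double cover, then
$(X,\sigma)\cong(X',\sigma')$.
\end{restatable*}

\subsection{Organization}

Section \ref{moduli} introduces the moduli spaces and proves a Riemann--Roch
estimate. In Section \ref{local} we deduce their local topology and describe
their canonical class. Section \ref{stratum} studies the abelian stratum and shows
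that it is intrinsic. In Section \ref{reconstruction} we reconstruct the cover and
prove the three statements above.

\section{Equivariant bundles and their moduli}\label{moduli}

\subsection{Twisting data}

Let $G$ be simple and simply connected, with maximal torus $T$, Borel subgroup
$B\supset T$, Weyl group $W$ and simple roots $\Delta$. Let $\Gamma\neq1$ be a
finite group acting on $G$, preserving $T$ and $B$, and faithfully on $\Delta$.
Let $\pi:X\to Y$ be a Galois cover with group $\Gamma$. We treat two cases
together.
\begin{itemize}
\item[(U)] $G=\SL_r$ with $r\geq3$, $\Gamma=\{1,\sigma\}$, and
$\sigma(g)=I\,{}^tg^{-1}I^{-1}$, where $I$ is the antidiagonal matrix with entries
$1$. We assume $g_X\geq2$.
\item[(P)] $\Gamma$ preserves a pinning of $(G,B,T)$. We assume $g_Y\geq1$ and
$g_X\geq3$.
\end{itemize}
In both cases $G^\gamma$ is connected and semisimple for every $\gamma\in\Gamma$.
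For $\gamma\ne1$ it is $\SO_r$ in case (U), and of type $B$, $C$, $F_4$ or $G_2$
in case (P).

The simple coroots identify $T$ with $\Gm^\Delta$, and $\Gamma$ permutes the
factors. Hence $T_0=T^\Gamma$ is a torus of dimension $\ell=|\Delta/\Gamma|$. The
sum of the positive coroots is a regular cocharacter of $T_0$. So no root is
trivial on $T_0$, and the centralizer of $T_0$ is $T$. We put $Z=Z(G)^\Gamma$, and
write $\Ch(\cdot)$ for character groups.

\subsection{The moduli space}

A \emph{$(\Gamma,G)$-bundle} is a principal $G$-bundle $E$ on $X$ with a lift of
the action of $\Gamma$ such that $\gamma(pg)=\gamma(p)\gamma(g)$. Its \emph{local
type} at $x\in X$ is the class of $E_x$ in $H^1(\Gamma_x,G)$; it is trivial when
$E_x$ has a $\Gamma_x$-fixed point. Bundles whose local types are all trivial are
the same as torsors under the group scheme $(\pi_*G)^\Gamma$ on $Y$. Let $\NN$ be
the stack of those whose underlying $G$-bundle is semistable. It is smooth, with
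tangent complex $R\Gamma(X,\ad E)^\Gamma[1]$ at $E$. Recall that $\ad E$ is
semistable of degree zero \cite{ramanathan}, so all its direct summands have
degree zero.

The forgetful morphism from $\NN$ to the stack of semistable $G$-bundles on $X$ is
affine and of finite type. By \cite[Lemma 4.14 and Theorem 4.16]{alper}, $\NN$
therefore has a normal quasi-projective good moduli space $N$. In case (U) this is
$N_r(X,\sigma)$, and in case (P) it is $N_G(X/Y)$.

Each point $[E]\in N$ is represented by a unique closed point $E$ of $\NN$, and
the group $H=\Aut(E)$ is reductive. It has Lie algebra $H^0(X,\ad E)^\Gamma$, and
the kernel of its action on $\ad E$ is $Z$. By the slice theorem
(\cite{luna}, \cite[Theorems 1.2 and 4.12]{AHR}), the morphism $\NN\to N$ is
isomorphic, \'etale locally at $[E]$, to
\begin{equation}\label{slice}
[V/H]\longrightarrow V\git H,\qquad V=H^1(X,\ad E)^\Gamma,
\end{equation}
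near the origin.

If the underlying $G$-bundle of $E$ is polystable, then $E$ is a closed point.
Indeed, it suffices to see that $E$ is closed in the fiber of the forgetful
morphism. Since $H^1(\Gamma,H^0(X,\ad E))=0$, each isomorphism class is open in
the scheme of equivariant structures on a fixed $G$-bundle, and hence each is
closed.

\subsection{Tori of automorphisms}

A point $p\in E$ defines a homomorphism $\iota_p:\Aut(E)\to G$ by
$h(p)=p\,\iota_p(h)$, and $\iota_{\gamma p}=\gamma\circ\iota_p$.

\begin{lemma}\label{tori}
Let $S\subset\Aut(E)$ be a torus. There is an embedding $\iota:S\to T_0$ such that
$\{p\in E:\iota_p|_S=\iota\}$ is a $\Gamma$-stable reduction of $E$ to the
centralizer of $\iota(S)$.
\end{lemma}

\begin{proof}
By rigidity of tori, the conjugacy class of $\iota_p|_S$ does not depend on $p$.
In particular these homomorphisms are injective, and each of them defines a
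reduction to its centralizer. It remains to find one that is fixed by $\Gamma$.

Choose a cocharacter $\mu$ of $S$ such that $\iota_p\mu$ and $\iota_p(S)$ have the
same centralizer. Then choose $p$ so that $\iota=\iota_p|_S$ has image in $T$ and
$\iota\mu$ is dominant. For $\gamma\in\Gamma$, the homomorphism $\gamma\iota$ has
image in $T$ and is conjugate to $\iota$, so $\gamma\iota=w\iota$ for some
$w\in W$. Both $\iota\mu$ and $w\iota\mu$ are dominant, so they are equal. By the
choice of $\mu$ this gives $w\iota=\iota$.
\end{proof}

\subsection{A Riemann--Roch estimate}

For a $\Gamma$-equivariant vector bundle $F$ of degree zero on $X$, put
\[
e(F)=\dim H^1(X,F)^\Gamma-\dim H^0(X,F)^\Gamma .
\]
Over each branch point $y$ choose a point $x$, and let $m_y=|\Gamma_x|$. For
$0\leq j<m_y$, let $F_x^j\subset F_x$ be the subspace on which $\Gamma_x$ acts by
the $j$-th power of its character on $T_xX$. The subsheaf
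$\pi^*(\pi_*F)^\Gamma\subset F$ has colength $\sum_j j\dim F_x^j$ at $x$.
Riemann--Roch on $Y$ therefore gives
\begin{equation}\label{RR}
e(F)=(g_Y-1)\rk F+\sum_y\frac1{m_y}\sum_{j}j\dim F_x^j .
\end{equation}

\begin{lemma}\label{estimate}
Let $E$ be a point of $\NN$ and $H=\Aut(E)$. Let $F\subset\ad E$ be either
\begin{enumerate}[label=(\alph*)]
\item the sum of the negative weight spaces of a non-trivial cocharacter $\mu$ of
$H$, or
\item the sum of the eigenbundles with eigenvalue $\neq1$ of an element
$h\in H\setminus Z$ of finite order.
\end{enumerate}
Then $e(F)\geq2$.
\end{lemma}

\begin{proof}
The bundle $F$ is an equivariant direct summand of $\ad E$, so \eqref{RR} applies.
In case (a) its fibers are nilradicals of proper parabolic subalgebras of a simple
Lie algebra of rank at least two. In case (b) they contain two opposite root
spaces. Thus $\rk F\geq2$, which settles the case $g_Y\geq2$.

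If $g_Y\leq1$ the cover is ramified. At a ramification point $x$, a fixed point of
$E_x$ identifies $(\ad E)_x$ with $\lieg=\bigoplus_j\lieg^j$, in such a way that
$H$ acts through the semisimple group $K=G^{\Gamma_x}$.

Consider case (U). As an $\SO_r$-module,
$\mathfrak{gl}_r=\Lambda^2\CC^r\oplus S^2\CC^r$, and $\sigma$ acts by $1$ on the
first summand and by $-1$ on the second. Every weight of $\mu$, and every
eigenvalue of $h$, occurs in $S^2\CC^r$ at least as often as in $\Lambda^2\CC^r$.
So $\dim F_x^1\geq\frac12\rk F$, and \eqref{RR} with the Hurwitz formula gives
\[
e(F)\geq\tfrac12(g_X-1)\rk F .
\]
Moreover $\rk F\geq3$. In case (b) the rank is at least $2(r-1)$. In case (a) it
is at least $r-1$, and it equals $3$ for $r=3$, because a non-trivial cocharacter
of $\SO_3$ is regular in $\SL_3$. As $e(F)$ is an integer, it is at least $2$.

There remains case (P) with $g_Y=1$. The subalgebra generated by the $\lieg^j$
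with $j\neq0$ is an ideal, hence is $\lieg$. If $m_y=3$, the $K$-modules $\lieg^1$
and $\lieg^2$ are dual. So $\mu$ and $h$ act non-trivially on each $\lieg^j$ with
$j\neq0$, and they do so with determinant one. For $j\ne0$ this gives
$\dim F_x^j\geq1$ in case (a) and $\dim F_x^j\geq2$ in case (b). If $|\Gamma|=2$,
there are at least four branch points because $g_X\geq3$, and \eqref{RR} gives the
result.

If $|\Gamma|>2$, then $G=\Spin_8$ and $G^\Gamma=G_2$. For $j\ne 0$, the $K$-module
$\lieg^j\oplus\CC$ is the restriction of one of the three eight-dimensional
representations of $G$. By Lemma \ref{tori}, $\mu$ is conjugate in $G$ to a
cocharacter of $G_2$, and this is negative on at least two of the six short roots.
So $\dim F_x^j\geq2$ in case (a) as well, and each branch point contributes at
least $m_y-1$ to \eqref{RR}. The number of branch points with $m_y=2$ is even, as
the sign character of $\Gamma\subset\mathfrak S_3$ shows. Hence $e(F)\geq2$.
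\end{proof}

\section{Local topology and the canonical class}\label{local}

\subsection{The smooth locus near a point}

Fix a closed point $E$ of $\NN$, with local model \eqref{slice}. Let
$V^\circ\subset V$ be the open set of vectors with closed orbit and stabilizer $Z$.

\begin{lemma}\label{codim}
The complements of $V^\circ$ in $V$ and of $V^\circ/H$ in $V\git H$ have
codimension at least two.
\end{lemma}

\begin{proof}
Suppose that the orbit of $v$ is not closed, or that its stabilizer is infinite.
By the Hilbert--Mumford criterion, $v$ lies in the sum $V_{\geq0}$ of the
non-negative weight spaces of a non-trivial cocharacter $\mu$. This subspace is
stable under the parabolic subgroup of $H^0$ defined by $\mu$. So $H\cdot V_{\geq0}$
has codimension at least
\[
\dim V_{<0}-\dim(\Lie H)_{<0}=e(F),
\]
with $F$ as in Lemma \ref{estimate}(a). Up to conjugation, only finitely many
subspaces $V_{\geq0}$ occur.

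Any other vector outside $V^\circ$ has a closed orbit and is fixed by an element
$h\notin Z$ of finite order. Finitely many $h$ suffice up to conjugation
\cite{luna}. The centralizer of $h$ preserves $V^h$, so $H\cdot V^h$ has
codimension at least $e(F)$, with $F$ as in Lemma \ref{estimate}(b). This proves
the first assertion.

The set $V^\circ$ is saturated, and the preimage of a divisor of the normal
variety $V\git H$ contains a divisor of $V$. The second assertion follows.
\end{proof}

Scalar multiplication on $V$ makes $V\git H$ a weighted cone. Its vertex therefore
has a fundamental system of analytic neighborhoods $U$ for which
$U^\sm\hookrightarrow(V\git H)^\sm$ is a homotopy equivalence. Consequently the
homotopy type of $(V\git H)^\sm$ depends only on the germ of $N$ at $[E]$; compare
\cite{prill}. We define
\[
\rho([E])=\rk\pi_2\big((V\git H)^\sm\big),\qquad \FF=R^2j_*\QQ,
\]
where $j:N^\sm\hookrightarrow N$ is the inclusion, in the analytic topology. Both
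the function $\rho$ and the sheaf $\FF$ are determined by the variety $N$.

\begin{proposition}\label{topology}
The number $\rho([E])$ is the dimension of the center of $H^0$. Moreover
$\FF_{[E]}\cong\Ch(H)_\QQ$. Under this isomorphism, the first Chern class of a line
bundle on $\NN$ near $E$, on which $Z$ acts trivially, corresponds to the character
of $H$ on its fiber at $E$.
\end{proposition}

\begin{proof}
Removing an analytic subset of codimension at least two from a complex manifold
changes none of $\pi_1$, $\pi_2$ and $H^2$. By Lemma \ref{codim}, $V^\circ$ is
$2$-connected, and we may replace $(V\git H)^\sm$ by $V^\circ/H$. The map
$V^\circ\to V^\circ/H$ is a principal $H/Z$-bundle. Hence
\[
\pi_2(V^\circ/H)\cong\pi_1(H/Z),\qquad
H^2(V^\circ/H,\QQ)\cong H^2(B(H/Z),\QQ)\cong\Ch(H)_\QQ .
\]
The rank of the first group is the dimension of the center of $H^0$. The second
isomorphism sends the Chern class of the line bundle attached to a character to
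that character. Since $H$ is reductive, every line bundle on $[V/H]$ is of this
form near the origin.
\end{proof}

\subsection{The canonical class}

\begin{lemma}\label{canonical}
Some positive multiple of $K_N$ is Cartier, and pulls back to the corresponding
power of the line bundle $\det R\Gamma(X,\ad E)^\Gamma$ on $\NN$.
\end{lemma}

\begin{proof}
Let $E$ be a closed point and $\mu$ a cocharacter of $\Aut(E)$, with weight
decomposition $\ad E=\bigoplus_kF_k$. It acts on the determinant with weight
$-\sum_kk\,e(F_k)$. The groups $G$ and $G^{\Gamma_x}$ are semisimple, so
\[
\sum_kk\rk F_k=0\qquad\text{and}\qquad\sum_kk\dim(F_k)_x^j=0 .
\]
By \eqref{RR} the weight is zero. Thus $\Aut(E)^0$ acts trivially. The component
groups have bounded order, so a power of the determinant descends to $N$ by
\cite[Theorem 10.3]{alper}.

By Lemma \ref{codim}, $\NN\to N$ is a gerbe under the finite group $Z$ away from a
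subset of codimension at least two in $N$. There the descended bundle is the
corresponding power of the canonical bundle, and we conclude by normality.
\end{proof}

\section{The abelian stratum}\label{stratum}

\subsection{Toral bundles}

Let $\TT$ be the group of isomorphism classes of $(\Gamma,T)$-bundles whose
associated line bundles all have degree zero. For $a\in\TT$ we write $E_a$ for the
induced $(\Gamma,G)$-bundle, and $L_\beta(a)\in J(X)$ for the line bundle attached
to a root $\beta$.

In each orbit $i\in\Delta/\Gamma$ choose a root, let $\Gamma_i$ be its stabilizer,
and put $X_i=X/\Gamma_i$. As $T=\Gm^\Delta$, an element of $\TT$ consists of a
$\Gamma_i$-linearized line bundle of degree zero on $X$ for each $i$. By descent,
the subgroup of elements with trivial local types is
\[
A=\prod_{i\in\Delta/\Gamma}J(X_i),\qquad
\Lie A=\big(H^1(X,\OO)\otimes\liet\big)^\Gamma .
\]
It has finitely many cosets, which are distinguished by their local types. We call
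a coset $C$ \emph{admissible} if $E_a$ has trivial local types for $a\in C$. These
bundles are polystable, so they are closed points of $\NN$. Poincar\'e bundles on
the $X_i$ put them in a family, and we obtain a morphism $u:C\to N$. The coset $A$
is admissible, and $u(0)$ is the trivial bundle.

The group $W_0=W^\Gamma$ acts faithfully on $T_0$ as a reflection group. Its
simple reflections $s_i$ are the longest elements of the subgroups of $W$ attached
to the orbits $i\in\Delta/\Gamma$ \cite[\S1]{steinberg}. If $E_T\subset E$ is a
$\Gamma$-stable $T$-reduction and $n\in N_G(T)$ represents $w\in W_0$, then
$E_Tn^{-1}$ is another one. This defines an affine action of $W_0$ on $\TT$ which
does not change the induced bundle. Its linear part comes from the action of $W_0$
on $T$, and $w$ acts linearly if $n$ can be chosen in $G^\Gamma$. Let
$W_C\subset W_0$ be the stabilizer of $C$. Through linear parts, it acts on $A$.

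In case (U) we have $\ell=\lfloor r/2\rfloor$. Write $\tau L=\sigma^*L^{-1}$. The
vector bundle underlying $E_a$ is
\[
L_1\oplus\dots\oplus L_r,\qquad L_{r+1-k}=\tau L_k,\qquad L_1\cdots L_r=\OO .
\]
Here $W_0$ is the group of signed permutations of $L_1,\dots,L_\ell$, where a sign
change replaces $L_k$ by $\tau L_k$.

\begin{lemma}\label{cosets}
In case (P), and in case (U) with $r$ odd, $A$ is the only admissible coset and
$W_A=W_0$. In case (U) with $r$ even, every $W_C$ contains the signed permutations
with an even number of sign changes.
\end{lemma}

\begin{proof}
In case (P), the pinning provides representatives $n_w$ of the elements of $W$
such that $\gamma(n_w)=n_{\gamma(w)}$. Let $E_T$ be a $\Gamma$-stable reduction of a
bundle in $\NN$, and let $p\in E_x$ be fixed by $\Gamma_x$. Then $(E_T)_x=pgT$,
where the coset $gT$ is fixed by $\Gamma_x$. Let $U^\pm$ be the unipotent radicals
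of $B$ and of its opposite. By the Bruhat decomposition, $gT$ has a unique
representative $v\,n_w\,v'$ with $v\in U^+\cap n_wU^-n_w^{-1}$ and $v'\in U^+$. By
uniqueness this representative is fixed by $\Gamma_x$. So $E_T$ has trivial local
types, and $A$ is the only admissible coset. As $W_0$ permutes the admissible
cosets, $W_A=W_0$.

In case (U) with $r$ odd, $\Gamma$ acts freely on $\Delta$, so $\TT=A$. If $r$ is
even, $H^1(\Gamma,T)$ has order two. Signed permutations with an even number of
sign changes lift to $\SO_r$. They therefore act linearly, and so fix all local
types.
\end{proof}

When $g_Y=0$ we are in case (U), and $\tau$ is the identity of $J(X)$. The map
$a\mapsto(L_1,\dots,L_\ell)$ then gives
\begin{equation}\label{hyper}
C\cong
\begin{cases}
J(X)^\ell & \text{if $r$ is odd},\\
\{(L_k)\in J(X)^\ell:\ L_1\cdots L_\ell=\kappa\} & \text{if $r$ is even},
\end{cases}
\end{equation}
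where $\kappa$ is a line bundle depending only on $C$.

\begin{lemma}\label{generic}
Let $a$ be a general point of an admissible coset. Then $\Aut(E_a)^0=T_0$, and
$\Aut(E_a)/T_0$ is the stabilizer of $a$ in $W_0$, with its natural action on
$T_0$. For $b\in\TT$, we have $E_b\cong E_a$ if and only if $b\in W_0a$.
\end{lemma}

\begin{proof}
We have $\ad E_a=(\liet\otimes\OO)\oplus\bigoplus_\beta L_\beta(a)$. If $g_Y\geq1$,
then $\Lie A$ contains $H^1(Y,\OO)\otimes\Lie T_0$. No root is trivial on $T_0$, so
every $L_\beta(a)$ is non-trivial for general $a$.

If $g_Y=0$, then \eqref{hyper} shows that the only root bundles which are trivial
for general $a$ are the $L_kL_{r+1-k}^{-1}$. The fiber of such a bundle at a fixed
point of $\sigma$ lies in the summand $S^2\CC^r$ of $\mathfrak{gl}_r$, on which
$\sigma$ acts by $-1$. So it has no invariant section. In both cases
$H^0(X,\ad E_a)^\Gamma=\Lie T_0$, which proves the first assertion.

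An isomorphism $E_b\to E_a$ now carries $T_0\subset\Aut(E_b)$ onto
$T_0\subset\Aut(E_a)$. Write the image of a point of the reduction $b$ as $pg$, with
$p$ in the reduction $a$. Then $g$ normalizes $T_0$, and hence also its centralizer
$T$. The class of $g$ in $W$ is constant because $X$ is connected, and it is fixed
by $\Gamma$ by equivariance. Thus $b\in W_0a$. Taking $b=a$ gives the description
of $\Aut(E_a)$, since the automorphisms that preserve the reduction form the group
$T^\Gamma=T_0$.
\end{proof}

\subsection{The polarization}

Let $\theta$ be the principal polarization of $J(X)$, and $\|\cdot\|^2$ the
corresponding Hermitian form on $H^1(X,\OO)$. We identify numerical classes on a
coset $C$ with numerical classes on $A$ by translation, and those with Hermitian
forms on $\Lie A$. Summing over all roots, put
\[
Q=\sum_\beta L_\beta^*\theta,\qquad\text{that is,}\qquad
Q(v)=\sum_\beta\|\beta(v)\|^2 .
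\]
This form is positive definite and invariant under $W_0$.

\begin{proposition}\label{polarization}
On every admissible coset, the numerical class of $-u^*K_N$ is $Q/|\Gamma|$. In
particular, $u$ is finite. If the roots in the orbit $i$ are pairwise orthogonal,
then $Q$ restricts to a positive multiple of the principal polarization on the
factor $J(X_i)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{canonical}. The summand $\liet\otimes\OO$ of $\ad E_a$ does not
vary. Let $\beta$ be a root with stabilizer $\Gamma_\beta$, and let
$q:X\to X_\beta=X/\Gamma_\beta$ be the quotient. The orbit of $\beta$ contributes
the determinant of cohomology of the family of line bundles
$(q_*L_\beta)^{\Gamma_\beta}$ on $X_\beta$.

Up to a fixed twist, this family is classified by a homomorphism
$m:A\to J(X_\beta)$ with $q^*\circ m=L_\beta$. If the Poincar\'e bundles are
normalized at a point, the family is numerically trivial on $\{x\}\times C$ for each
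$x\in X_\beta$. Its determinant of cohomology therefore has class
$-m^*\theta_{X_\beta}$. Now $\theta$ pulls back to $|\Gamma_\beta|\,\theta_{X_\beta}$
under $q^*$ \cite[Lemma 12.3.1]{BL}. So the class equals
$-L_\beta^*\theta/|\Gamma_\beta|$, and the sum over all orbits is $-Q/|\Gamma|$.

A tangent vector to $J(X_i)$ has the form
$\sum_{\gamma\in\Gamma/\Gamma_i}\gamma z\otimes\gamma\alpha^\vee$, where $\alpha$ is
the chosen root and $z\in H^1(X,\OO)^{\Gamma_i}$. If the coroots
$\gamma\alpha^\vee$ are orthogonal for the Killing form, the value of $Q$ on this
vector is a constant multiple of $\|z\|^2$. This gives the last assertion.
\end{proof}

\subsection{Recognizing the stratum}

\begin{lemma}\label{recognize}
The maximum of $\rho$ is $\ell$. The irreducible components of the Zariski closure
of $\{\rho=\ell\}$ are the subvarieties $u(C)$, for $C$ admissible.
\end{lemma}

\begin{proof}
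Let $E$ be a closed point, and let $S$ be the connected center of $\Aut(E)^0$. By
Proposition \ref{topology} and Lemma \ref{tori}, $\rho([E])=\dim S\leq\ell$. In the
case of equality, $E$ has a $\Gamma$-stable reduction to the centralizer $T$ of
$T_0$. The root bundles are direct summands of $\ad E$, so they have degree zero,
and $[E]$ lies in some $u(C)$.

Conversely, $\rho=\ell$ at a general point of each $u(C)$, by Lemma \ref{generic}.
All the $u(C)$ are irreducible of dimension $\dim A$, so each is a component.
\end{proof}

We now compare two sets of twisting data, and mark the objects of the second with a
prime.

\begin{proposition}\label{transport}
Let $\Phi:N\to N'$ be an isomorphism. Then $\ell=\ell'$, and $g_Y=0$ if and only if
$g_{Y'}=0$. There are an admissible coset $C'$ and an isomorphism of abelian
varieties $\psi:A\to A'$ with the following properties.
\begin{enumerate}[label=(\roman*)]
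\item\label{group} Conjugation by $\psi$ takes the image of $W_A$ in $\Aut(A)$ onto
the image of $W_{C'}$ in $\Aut(A')$.
\item\label{linear} If $g_Y\geq1$, both actions are faithful, and the resulting
isomorphism $W_A\to W_{C'}$ is induced by a linear isomorphism
$\Ch(T_0)_\QQ\to\Ch(T_0')_\QQ$. In particular it preserves reflections.
\item\label{polar} We have $\psi^*Q'/|\Gamma'|=Q/|\Gamma|$.
\end{enumerate}
If $g_Y\geq1$ and $\Phi$ is only an isomorphism between Zariski neighborhoods of
the trivial bundles, all assertions except \ref{polar} still hold.
\end{proposition}

\begin{proof}
By Lemma \ref{recognize}, $\ell=\ell'$ and $\Phi$ maps $u(A)$ onto some $u'(C')$.
We show that, for any admissible $C$, the covering $C\to u(C)$ is intrinsic over a
dense open set.

Suppose first that $g_Y\geq1$. Then $W_0$ acts faithfully on
$H^1(Y,\OO)\otimes\Lie T_0\subset\Lie A$, so a general $a\in C$ has trivial
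stabilizer. By Lemma \ref{generic}, there is a dense open set $\Omega\subset u(C)$
over which $u$ is an \'etale Galois covering with group $W_C$, and over which
$\Aut(E_a)=T_0$.

Proposition \ref{topology} identifies each stalk of $u^*\FF$ on $u^{-1}(\Omega)$
with $\Ch(T_0)_\QQ$. These identifications are locally constant, because the weight
of $T_0$ on a line bundle is locally constant along the family $E_a$. Moreover, the
isomorphism $E_a\cong E_{wa}$ induces $w$ on $T_0$. Hence $\FF|_\Omega$ is the local
system of rank $\ell$ associated with the covering and with the representation of
$W_C$ on $\Ch(T_0)_\QQ$. This representation is faithful. So
$u^{-1}(\Omega)\to\Omega$ is the covering defined by the kernel of the monodromy of
$\FF$, and $W_C$ is the monodromy group.

Suppose next that $g_Y=0$. By Lemma \ref{cosets}, $W_C$ contains a non-trivial
product of sign changes. By \eqref{hyper} this element fixes every point of $C$,
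and it acts non-trivially on $T_0$. So $\FF$ has rank less than $\ell$ at a general
point of $u(C)$, which distinguishes this case from the previous one.

Here $W_C$ acts on $C$ through $\mathfrak S_\ell$. The morphism
$C/\mathfrak S_\ell\to u(C)$ is finite and birational, so it is the normalization.
Non-trivial permutations have fixed loci of codimension at least $g_X\geq2$. Let
$C^\circ$ be the locus where the action is free. By the Chevalley--Shephard--Todd
theorem, $C^\circ/\mathfrak S_\ell$ is the smooth locus of $C/\mathfrak S_\ell$. The
group $\mathfrak S_\ell$ acts faithfully on the lattice $\pi_1(C^\circ)=\pi_1(C)$.
This lattice is therefore the set of elements of $\pi_1(C^\circ/\mathfrak S_\ell)$
with finitely many conjugates, and the covering is again intrinsic.

In both cases, $\Phi$ lifts to a birational map $A\dashrightarrow C'$ which
conjugates the covering groups. A birational map between torsors under abelian
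varieties is an isomorphism, and we let $\psi$ be its linear part. This gives
\ref{group} and \ref{linear}. As $\Phi$ preserves canonical classes, \ref{polar}
follows from Proposition \ref{polarization}.

Finally, a Zariski neighborhood of the trivial bundle contains a dense open subset
of $u(A)$. When $g_Y\geq1$, this is all that was used before the proof of
\ref{polar}.
\end{proof}

We may compose $\psi$ with the linear action of any element of $W_0'$ without
affecting these properties. Indeed, $W_0'$ preserves $Q'$, and its subgroup
$W_{C'}$ is normal, having index at most two.

\section{Reconstruction of the cover}\label{reconstruction}

We use Torelli's theorem in the following form \cite[Theorem 12.1]{milne}: an
isomorphism of principally polarized Jacobians of curves of positive genus equals
$\pm f_*$ for an isomorphism $f$ of the curves. In genus at least two, an
automorphism of a curve is determined by its action on the Jacobian. Note also that
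proportional principal polarizations are equal, since they have the same top
self-intersection.

\subsection{Double covers}

\begin{proposition}\label{unitary}
Let both data be of type (U), with $\ell=\ell'$, and with $g_Y$ and $g_{Y'}$ both
zero or both positive. Let $\psi$ satisfy \ref{group} and \ref{linear} of
Proposition \ref{transport}. Then $r=r'$, and there is an isomorphism
$\varphi:J(X)\to J(X')$ with $\varphi\sigma=\sigma'\varphi$. If $\psi$ also satisfies
\ref{polar}, then $\varphi$ can be chosen to preserve the principal polarizations.
\end{proposition}

\begin{proof}
Suppose that $\ell=1$, so that $r=r'=3$. Then $L_1$ identifies $A$ with $J(X)$, and
the generator of $W_A$ acts by $\tau=-\sigma$. Hence $\varphi=\psi$ commutes with the
involutions. Decompose $z\in H^1(X,\OO)$ as $z_++z_-$ with $\sigma z_\pm=\pm z_\pm$.
The tangent vectors to $L_1,L_2,L_3$ are $z$, $-z-\tau z$ and $\tau z$, so
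\[
Q(z)=6\big(\|z\|^2+\|z+\tau z\|^2+\|\tau z\|^2\big)=12\|z_+\|^2+36\|z_-\|^2 .
\]
If \ref{polar} holds, $\varphi$ preserves both $Q$ and the decomposition. It then
preserves $\|z\|^2=\|z_+\|^2+\|z_-\|^2$.

Now let $\ell\geq2$, and let $s\in W_A$ exchange $L_1$ and $L_2$. The image $(1-s)A$
is the first factor $J(X)$ of $A$, on which
\[
(L_1,\dots,L_\ell)=(L,L^{-1},\OO,\dots,\OO).
\]
We claim that $\psi s\psi^{-1}$ is conjugate under $W_0'$ to the corresponding
element $s'$.

If $g_Y=0$, the groups in \ref{group} are symmetric groups. For a permutation $w$
with $k$ cycles, $(1-w)A$ has dimension $(\ell-k)g_X$. So the transpositions are the
non-trivial elements for which this dimension is smallest.

If $g_Y\geq1$, every reflection $w$ is conjugate in $W_0$ either to $s$ or to a
single sign change. The dimension of $(1-w)A$ is $g_X$ in the first case, and at
most $\dim(1-\tau)J(X)=g_Y<g_X$ in the second. So the conjugates of $s$ are the
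reflections in $W_A$ for which this dimension is largest. The same descriptions hold
for $W_{C'}$, and the claim follows.

After adjusting $\psi$, we have $\psi s\psi^{-1}=s'$. Then $\psi$ restricts to an
isomorphism $\varphi:J(X)\to J(X')$ of the first factors. The first orbit consists of
two orthogonal roots, because $r,r'\geq4$. So if \ref{polar} holds, $\varphi$
preserves the principal polarizations by Proposition \ref{polarization}.

If $g_Y=0$, both involutions act by $-1$, and $\varphi$ commutes with them. If
$g_Y\geq1$, consider the reflection
\[
t:(L_1,L_2,L_3,\dots,L_\ell)\longmapsto(\tau L_2,\tau L_1,L_3,\dots,L_\ell).
\]
It lies in $W_A$ by Lemma \ref{cosets}, commutes with $s$, and acts on the first
factor by $L\mapsto\tau L^{-1}=\sigma^*L$. Apart from $s$ and $t$, the reflections
commuting with $s$ involve only $L_3,\dots,L_\ell$, and act trivially on the first
factor. This characterizes $t$, and likewise $t'$. Hence $\psi t\psi^{-1}=t'$, that
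is, $\varphi\sigma=\sigma'\varphi$.

In particular $g_X=g_{X'}$ and $g_Y=g_{Y'}$. The dimension of $A$ is $\ell g_X$ for
$r$ odd and $(\ell-1)g_X+g_Y$ for $r$ even. Therefore $r=r'$.
\end{proof}

\subsection{Quasi-split groups}

In case (P), the roots in an orbit $i$ are pairwise orthogonal, except for the
middle orbit of $\SL_{2\ell+1}$.

\begin{lemma}\label{factors}
In case (P), we have $(1-s_i)A=J(X_i)$, except for the middle orbit of
$\SL_{2\ell+1}$, where $(1-s_i)A$ is a proper subvariety of $J(X_i)$. If
$j=\{\beta\}$ is a fixed node and $i\neq j$, then $1-s_j:J(X_i)\to J(Y)$ is $-\Nm$
when $\beta$ is adjacent to $i$, and zero otherwise.
\end{lemma}

\begin{proof}
On $\liet$, the image of $1-s_i$ lies in the span of the coroots in the orbit $i$, so
$(1-s_i)A\subset J(X_i)$. If these coroots are orthogonal, $s_i$ acts by $-1$ on
their span, and equality holds. For the exceptional orbit $\{\alpha,\sigma\alpha\}$,
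the element $s_i$ is the reflection in $\alpha+\sigma\alpha$. The image then has Lie
algebra $H^1(Y,\OO)\otimes(\alpha+\sigma\alpha)^\vee$, of dimension $g_Y<g_X$.

For the last assertion, let
$v=\sum_{\gamma\in\Gamma/\Gamma_i}\gamma z\otimes\gamma\alpha^\vee$ be tangent to
$J(X_i)$. Then
\[
(1-s_j)v=\langle\beta,\alpha^\vee\rangle
\Big(\sum_{\gamma\in\Gamma/\Gamma_i}\gamma z\Big)\otimes\beta^\vee .
\]
The sum is the differential of the norm map. As $G$ is simply laced,
$\langle\beta,\alpha^\vee\rangle$ is $-1$ or $0$ according to adjacency.
\end{proof}

\begin{proposition}\label{pinned}
Let both data be of type (P), and let $N\cong N'$. Then either
$G\cong G'\cong\SL_{2\ell+1}$, or $G\cong G'$ and the covers $X\to Y$ and $X'\to Y'$
are isomorphic.
\end{proposition}

\begin{proof}
Take $\psi$ as in Proposition \ref{transport}. By Lemma \ref{cosets}, it conjugates
$W_0$ to $W_0'$. The linear isomorphism in \ref{linear} takes chambers to chambers.
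After adjusting $\psi$, we thus have a bijection $i\mapsto i'$ with
$\psi s_i\psi^{-1}=s_{i'}$.

By Lemma \ref{factors}, the subvarieties $(1-s_i)A$ fail to generate $A$ exactly when
$G=\SL_{2\ell+1}$. So we may assume that neither group is of this type. Then $\psi$
restricts to isomorphisms $J(X_i)\to J(X'_{i'})$, and these preserve the principal
polarizations by Proposition \ref{polarization}.

For a fixed node we have $X_i=Y$. The group $\Gamma$ acts faithfully on every other
orbit, so for such an orbit $X$ is the Galois closure of $X_i\to Y$. These curves
$X_i$ all have the same genus, and it is greater than $g_Y$. When $g_Y=1$, this holds
because $X\to Y$, and hence $X_i\to Y$, is ramified. Each remaining diagram has both
fixed and non-fixed nodes. So $i\mapsto i'$ takes fixed nodes to fixed nodes, and
the other orbits to the other orbits.

The Coxeter type of $W_0$ and the number of non-trivial orbits are as follows.
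\[
\begin{array}{c|cccc}
(G,|\Gamma|)&(A_{2\ell-1},2)&(D_{\ell+1},2)&(E_6,2)&(D_4,\ 3\text{ or }6)\\ \hline
W_0&B_\ell&B_\ell&F_4&G_2\\
\text{non-trivial orbits}&\ell-1&1&2&1
\end{array}
\]
Since $A_3=D_3$, these two invariants determine $G$.

Choose a fixed node $j$ adjacent to a non-trivial orbit $i$. By Lemma \ref{factors},
$j'$ is adjacent to $i'$, and $\psi$ intertwines the two norm maps. Let
$p:X_i\to Y$ and $p':X'_{i'}\to Y'$ be the projections. Torelli's theorem gives
isomorphisms $f:X_i\to X'_{i'}$ and $h:Y\to Y'$ with $(p'f)_*=\pm(hp)_*$.

Embed $Y'$ in its Jacobian. The last equality says that $p'f=\pm hp+c$ for a constant
$c\in J(Y')$. So $y\mapsto\pm y+c$ preserves $Y'$. After composing $h$ with this
automorphism, we have $p'f=hp$. The covers $p$ and $p'$ are therefore isomorphic, and
so are their Galois closures.
\end{proof}

\subsection{Conclusions}

The results announced in the introduction now follow.

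\mainA

\begin{proof}
Propositions \ref{transport} and \ref{unitary} give $r=r'$, and an isomorphism
$\varphi$ of principally polarized Jacobians that commutes with the involutions.
Write $\varphi=\pm f_*$. Then $f\sigma f^{-1}$ and $\sigma'$ act in the same way on
$J(X')$, so they are equal.
\end{proof}

\mainB

\begin{proof}
By Proposition \ref{pinned}, only the case $G\cong G'\cong\SL_{2\ell+1}$ remains. The
pinned involution of this group is defined by a non-degenerate symmetric form, so it
is conjugate to the involution in (U). Theorem \ref{thmA} therefore applies.
\end{proof}

\mainC

\begin{proof}
An isomorphism of local rings extends to Zariski neighborhoods. The first assertion
thus follows from the last part of Proposition \ref{transport} and from Proposition
\ref{unitary}.

For the second, it suffices by Torelli's theorem to show that $\theta$ is the only
$\sigma$-invariant principal polarization of $J(X)$. Put $g=g_Y\geq2$, and let
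$(P,\xi)$ be the principally polarized Prym variety. For a very general cover, $J(Y)$
and $P$ have Picard number one. The isogeny $J(Y)\times P\to J(X)$ has degree
$2^{2g-1}$. Its kernel consists of $2$-torsion points, and projects non-trivially to
both factors \cite{mumford}.

An invariant principal polarization pulls back to $a\theta_Y+b\xi$, where $a$ and $b$
are positive integers with $a^gb^{g-1}=2^{2g-1}$. The kernel of the isogeny lies in
$J(Y)[a]\times P[b]$, so $a$ and $b$ are even. Hence $a=b=2$, which proves
uniqueness.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{thmA} fails for $r=2$. The involution of $\SL_2$ is inner, and for an
\'etale cover the moduli space is one of rank-two bundles with fixed determinant on
$Y$, which does not remember the cover. It also fails in genus one. If $X$ is
elliptic and $\sigma=-1$, every line bundle of degree zero is anti-invariant, and
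$N_r(X,\sigma)\cong\mathbb P^{r-1}$. We do not claim that the hypotheses of Theorem
\ref{thmB} are optimal. For pinned actions with $g_Y=0$ or $g_X=2$, Lemmas
\ref{estimate} and \ref{generic} need not both hold, and we have not treated these
cases beyond Theorem \ref{thmA}.
\end{remark}

\end{document}
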